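\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{The Exact Markov Inequality on Circular Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best constant in Markov's inequality for complex polynomials on a circular arc is known asymptotically as the degree tends to infinity. We find its exact value for every degree and every arc. For a single circular arc, this solves a problem of Kalmykov, Nagy and Totik. The formula is elementary and connects A.~A.~Markov's constant $n^2$ for a segment with the Bernstein--Riesz constant $n$ for the circle. The latter remains valid on an arc if and only if the omitted part of the circle has length at most $\pi/n$. For all other arcs we give the extremal polynomials explicitly.
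\end{abstract}

\section{Introduction}

Estimating the derivative of a polynomial is one of the oldest extremal problems of approximation theory. Let $\cP_n$ be the set of complex polynomials of degree at most $n$, and let $\|\cdot\|_E$ be the sup-norm on a compact set $E\subset\C$. Markov's problem asks for
\[
M_n(E)=\sup\{\|P'\|_E:\ P\in\cP_n,\ \|P\|_E\le 1\}.
\]
There are two classical answers. A.~A.~Markov \cite{Mar} proved that $M_n([-1,1])=n^2$, and $M_n=n$ for the unit circle by the inequality of Bernstein and M.~Riesz \cite{Rie}. For an arbitrary continuum, Eremenko \cite{Ere} showed that $M_n(E)\le 2^{1/n-1}n^2/\mathrm{Cap}(E)$. For smooth Jordan arcs the limit of $M_n(E)/n^2$ was found by Totik \cite{Tot} and by Kalmykov, Nagy and Totik \cite{KNT17}. Much less is known for a fixed degree. In their survey \cite[Problem 1]{KNT21}, Kalmykov, Nagy and Totik ask for the exact Markov constant of a system of intervals. They raise the same question for the other asymptotically sharp inequalities of the survey, the first of which concerns circular arcs \cite[Section 4.2]{KNT21}.

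We answer this question for the arcs
\[
\Gamma_\alpha=\{e^{it}:\ |t|\le\alpha\},\qquad 0<\alpha<\pi .
\]
For these sets the asymptotic result reads
\begin{equation}\label{eq:known}
M_n(\Gamma_\alpha)=(1+o(1))\,\frac{n^2}{2}\cot\frac{\alpha}{2}.
\end{equation}
At inner points, Nagy and Totik \cite{NT} (see also Erd\'elyi \cite{Erd}) proved that every $P\in\cP_n$ satisfies
\begin{equation}\label{eq:NT}
|P'(e^{it})|\le\frac n2\left(1+\frac{\cos(t/2)}{\sqrt{\sin^2(\alpha/2)-\sin^2(t/2)}}\right)\|P\|_{\Gamma_\alpha},\qquad |t|<\alpha .
\end{equation}
The corresponding inequalities for trigonometric polynomials on $[-\alpha,\alpha]$ are due to Videnskii \cite{Vid}. His problem reduces to real-valued functions, whereas ours does not. We obtain
\begin{itemize}
\item[(i)] the value of $M_n(\Gamma_\alpha)$ for all $n$ and $\alpha$,
\item[(ii)] all extremal polynomials, whenever this value exceeds $n$.
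\end{itemize}

\begin{theorem}\label{thm:main}
Let $n\ge1$. If $\alpha\ge\pi-\frac{\pi}{2n}$, then $M_n(\Gamma_\alpha)=n$. If $\alpha<\pi-\frac{\pi}{2n}$, then
\begin{equation}\label{eq:main}
M_n(\Gamma_\alpha)=\frac{n}{\sin\alpha}\,\max_{0<\psi<\pi/n}\ \cos^2\frac{\alpha-\psi}{2}\ \frac{\sin n\psi}{\sin\psi}\ >\ n .
\end{equation}
The maximum is attained at the unique root $\psi_*\in(0,\frac{\pi}{2n})$ of
\begin{equation}\label{eq:root}
\cot\psi-n\cot n\psi=\tan\frac{\alpha-\psi}{2}.
\end{equation}
\end{theorem}

The first assertion also follows from a theorem of Frappier, Rahman and Ruscheweyh \cite{FRR}: on the unit circle, $|P'|$ is at most $n$ times the maximum of $|P|$ over the $2n$-th roots of unity. The new part is \eqref{eq:main}. In particular, it shows that the threshold is exact.

Let $T_n$ and $U_{n-1}$ be the Chebyshev polynomials of the first and second kind.

\begin{theorem}\label{thm:extremal}
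Let $\alpha<\pi-\frac{\pi}{2n}$, and define $P_*\in\cP_n$ by
\begin{align*}
P_*(e^{it})&=e^{int/2}\left(T_n(x(t))-i\,\frac{\sin\psi_*}{\sin\alpha}\,\sin\frac{\alpha+t}{2}\;U_{n-1}(x(t))\right),\\
x(t)&=\frac{1}{\sin\alpha}\left(\cos\psi_*\,\sin\frac{\alpha+t}{2}-\sin\frac{\alpha-t}{2}\right).
\end{align*}
Then $\|P_*\|_{\Gamma_\alpha}=1$ and $|P_*'(e^{i\alpha})|=M_n(\Gamma_\alpha)$. Up to unimodular factors, $P_*(z)$ and $\overline{P_*(\overline z)}$ are the only extremal polynomials.
\end{theorem}

These formulas give the next term in \eqref{eq:known} and describe the transition from the arc to the circle.

\begin{corollary}\label{cor:asymptotics}
For fixed $\alpha$ and $n\to\infty$,
\[
M_n(\Gamma_\alpha)=\frac{n^2}{2}\cot\frac\alpha2+\frac34\tan\frac\alpha2+O(n^{-2}).
\]
If $n(\pi-\alpha_n)\to D\in(\pi/2,\infty)$, then
\[
\lim_{n\to\infty}\frac{M_n(\Gamma_{\alpha_n})}{n}=\max_{0<s<\pi}\frac{(D+s)^2}{4D}\,\frac{\sin s}{s}.
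\]
\end{corollary}

The proof uses the real Chebyshev polynomials of slightly longer arcs, with the amount of prolongation as a free parameter. Enlarged sets were used by Yuditskii \cite{Yud} and Eichinger \cite{Eic} to solve complex Chebyshev problems; in those papers a further component is added to the set. Here each prolongation yields an interpolation formula of the type of M.~Riesz \cite{Rie}. A single such formula solves the problem at an endpoint (Section~\ref{sec:endpoint}). Most of the work is to show that no inner point gives a larger value (Section~\ref{sec:inner}). The only cited result on which the proofs rely is \eqref{eq:NT}.

The solution also carries over to symmetric systems of arcs.

\begin{corollary}\label{cor:system}
Let $N\ge1$ and $E=\{z:\ z^N\in\Gamma_\alpha\}$. Then $M_{nN}(E)=N\,M_n(\Gamma_\alpha)$ for all $n\ge1$.
\end{corollary}

\section{Extremal Polynomials}\label{sec:endpoint}

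Throughout the paper we write
\[
\delta=\pi-\alpha,\qquad \sigma=\cot\frac\alpha2=\tan\frac\delta2,\qquad \beta=\frac{\pi}{2n}.
\]
Let $\cH_n$ be the space of homogeneous polynomials of degree $n$ in $\cos\xi$ and $\sin\xi$ with complex coefficients. The substitution
\begin{equation}\label{eq:subst}
f(\xi)=e^{in\xi}P(e^{it}),\qquad t=\alpha-2\xi,
\end{equation}
maps $\cP_n$ onto $\cH_n$, and $\Gamma_\alpha$ corresponds to $0\le\xi\le\alpha$. With $f^\circ=-f'/n$ we have
\[
m(\xi):=|f^\circ(\xi)+if(\xi)|=\frac2n\,|P'(e^{it})| .
\]
From now on, $f\in\cH_n$ and $|f|\le1$ on $[0,\alpha]$. Since $P(z)$ may be replaced by $\overline{P(\overline z)}$, it suffices to estimate $m(\xi)$ for $0\le\xi\le\alpha/2$. For a given $\xi$ we put
\[
H(\theta)=|f(\xi)\cos\theta+f^\circ(\xi)\sin\theta| .
\]
This function has period $\pi$, and $H(0)\le1$. If $u_j=f\cos\theta_j+f^\circ\sin\theta_j$, then
\begin{equation}\label{eq:twoid}
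(f^\circ+if)\sin(\theta_2-\theta_1)=u_2e^{-i\theta_1}-u_1e^{-i\theta_2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:two}
m(\xi)\le\frac{H(\theta_1)+H(\theta_2)}{|\sin(\theta_2-\theta_1)|}.
\end{equation}

To estimate $H$, we attach several functions to an interval $I=[a,b]$ of length $2l\le\pi$. Let $\rho=\cot l\ge0$. The \emph{phase} of $I$ is the increasing bijection $\psi=\psi_I:I\to[0,\pi]$ defined by
\begin{equation}\label{eq:phase}
\begin{aligned}
\cos\psi=\frac{\sin(\frac{a+b}2-\xi)}{\sin l}
&=\cos(\xi-a)-\rho\sin(\xi-a)\\
&=\rho\sin(b-\xi)-\cos(b-\xi).
\end{aligned}
\end{equation}
Then $\sin^2l\,\sin^2\psi=\sin(\xi-a)\sin(b-\xi)$. On $(a,b)$ the derivative $J=\psi'$ satisfies
\[
J^2=1+S^2,\qquad S=\frac{\rho}{\sin\psi}.
\]
In particular $J\ge1$, so that
\begin{equation}\label{eq:range}
\xi-a\le\psi\le\pi-b+\xi .
\end{equation}
For $x,y\in(0,\pi)$ let
\[
K(x,y)=\frac{1-\cos x\cos y}{\sin x\sin y}=\cosh\int_x^y\frac{dv}{\sin v}.
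\]
Differentiating the last two expressions in \eqref{eq:phase} and eliminating $\rho$, we find
\begin{equation}\label{eq:JK}
J=K(\xi-a,\psi)=K(\psi,\pi-b+\xi).
\end{equation}

The functions
\[
C=\cos n\psi,\qquad
\omega^+=\sin(\xi-a)\frac{\sin n\psi}{\sin\psi},\qquad
\omega^-=\sin(b-\xi)\frac{\sin n\psi}{\sin\psi}
\]
belong to $\cH_n$. Modulo $\pi$, each of $\omega^\pm$ has $n$ simple zeros. They are the points where $\psi=j\pi/n$, with $0\le j\le n-1$ for $\omega^+$ and $1\le j\le n$ for $\omega^-$. We call $\omega^\pm$ \emph{admissible} if these $n$ points lie in $[0,\alpha]$. We can write
\begin{equation}\label{eq:g}
\omega^\pm=g^{\pm1}\sin l\,\sin n\psi,\qquad
g=\sqrt{\frac{\sin(\xi-a)}{\sin(b-\xi)}},\qquad
\frac{g'}{g}=\frac{\rho}{\sin^2\psi}.
\end{equation}
At points where $\sin n\psi\ne0$, we define $k^\pm$ and $\theta^\pm\in(0,\pi)$ by
\begin{equation}\label{eq:k}
\cot\theta^\pm=k^\pm=\frac{(\omega^\pm)'}{n\,\omega^\pm}=J\cot n\psi\pm\frac{\rho}{n\sin^2\psi}.
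\end{equation}
Finally, let $\gamma=\sin n\psi/(n\sin\psi)$. The expansion of the Fej\'er kernel gives
\begin{equation}\label{eq:V}
V(\psi):=\frac{1-\gamma^2}{\sin^2\psi}=\frac4{n^2}\sum_{j=1}^{n-1}(n-j)\,\frac{\sin^2j\psi}{\sin^2\psi}.
\end{equation}
Hence $V$ is nonincreasing on $[0,\pi/n]$.

\begin{lemma}\label{lem:interpolation}
Let $\omega^\pm$ be admissible, and let $\xi\in(a,b)$ be such that $s=n\psi(\xi)$ is not a multiple of $\pi$.
\begin{itemize}
\item[(a)] We have
\[
H(\theta^\pm)\le|\cos s\cos\theta^\pm+J\sin s\sin\theta^\pm|=\sqrt{1+\rho^2V(\psi)\sin^2\theta^\pm}.
\]
Equality implies that $f=cC+\lambda\omega^\pm$ with constants $|c|=1$ and $\lambda\in\C$.
\item[(b)] If $\Re f(\xi)=\cos s$ and $\Re f^\circ(\xi)=\tilde J\sin s$, then $\tilde J\le J$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the superscripts. Let $\xi_1<\dots<\xi_n$ be the zeros of $\omega$ in $I$ listed above. The function $f/\omega$ has period $\pi$ and is bounded as $\Im\xi\to\pm\infty$. Differentiating its partial fraction expansion, we get
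\[
\Big(\frac f\omega\Big)'(\xi)=-\sum_{j=1}^n\frac{f(\xi_j)}{\omega'(\xi_j)\sin^2(\xi-\xi_j)} .
\]
The same formula holds for $C$. Since $|f(\xi_j)|\le1=|C(\xi_j)|$ and all the numbers $C(\xi_j)/\omega'(\xi_j)$ have the same sign, we obtain $|(f/\omega)'|\le|(C/\omega)'|$. In other words,
\begin{equation}\label{eq:line}
|f^\circ+kf|\le|J\sin s+k\cos s| .
\end{equation}
Equality forces $f(\xi_j)=cC(\xi_j)$ for all $j$, with $|c|=1$. Then $f-cC$ is a multiple of $\omega$.

By \eqref{eq:k} we have $k\sin s=J\cos s\pm S\gamma$, and therefore
\begin{equation}\label{eq:W}
W:=(J\sin s+k\cos s)\sin s=J\pm S\gamma\cos s>0 .
\end{equation}
It follows that
\[
W^2-(1+k^2)\sin^2s=(J^2-1-S^2\gamma^2)\sin^2s=\rho^2V(\psi)\sin^2s .
\]
Multiplying \eqref{eq:line} by $\sin\theta=(1+k^2)^{-1/2}$ now gives (a). In the situation of (b), we take the real part in \eqref{eq:line} and multiply by $|\sin s|$. This gives $|(\tilde J-J)\sin^2s+W|\le W$, so $\tilde J\le J$.
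\end{proof}

If $I$ has length $\pi$, then $\rho=0$, $\psi=\xi-a$, and $\theta^\pm\equiv n(\xi-a)$ modulo $\pi$. For $I=[0,\pi]$ the function $\omega^+$ is admissible as soon as $\delta\le\pi/n$. By Lemma~\ref{lem:interpolation} and continuity in $\xi$,
\begin{equation}\label{eq:sinusoid}
H(n\xi)\le1\qquad\text{if }\delta\le2\beta .
\end{equation}
If $\delta\le\beta$, then $\omega^-$ is admissible for $I=[-\beta,\pi-\beta]$, so that $H(n\xi+\pi/2)\le1$ as well. Hence \eqref{eq:two} yields
\begin{equation}\label{eq:small}
m(\xi)\le2\qquad\text{if }\delta\le\beta .
\end{equation}

From now on let $\delta>\beta$. For $0<\psi<\pi/n$ we set
\begin{equation}\label{eq:F}
F(\psi)=(1+K(\psi,\delta))\sin n\psi=\frac{2}{\sin\alpha}\cos^2\frac{\alpha-\psi}2\ \frac{\sin n\psi}{\sin\psi},
\end{equation}
and $q(\psi)=\cot\psi-n\cot n\psi$. The power series of $q$ has nonnegative coefficients. Thus $q$ is nondecreasing and
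\begin{equation}\label{eq:q}
q(\psi)\ge\frac{n^2-1}{3}\,\psi .
\end{equation}
The function $(\log F)'=\tan\frac{\alpha-\psi}2-q(\psi)$ is strictly decreasing. It is positive near $0$, and it is negative at $\beta$ because $\alpha<\pi-\beta$. So $F$ has a unique maximum point $\psi_*\in(0,\beta)$, which is the root of \eqref{eq:root}. We put
\[
s_*=n\psi_*\in(0,\pi/2),\qquad \mu=F(\psi_*).
\]
Note that
\begin{equation}\label{eq:mu}
\mu>F(\beta)=1+K(\beta,\delta)>2 .
\end{equation}
Formula \eqref{eq:main} says that $M_n(\Gamma_\alpha)=n\mu/2$.

Let $I_1=[a_1,\alpha]$ be the interval whose parameter $\rho$ equals
\[
\rho_1=\frac{\cos\psi_*+\cos\alpha}{\sin\alpha}.
\]
Since $0<\psi_*<\delta$, we have $0<\rho_1<\sigma$, and so $-\delta<a_1<0$. By \eqref{eq:phase}, the phase $\psi_1$ of $I_1$ satisfies $\psi_1(0)=\psi_*<\pi/n$. Hence $\omega^-$ is admissible for $I_1$. We denote the corresponding angle $\theta^-$ by $\theta_1(\xi)$, and we set
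\[
\varepsilon^2=\rho_1^2\,V(\psi_*),\qquad h(\theta)=\sqrt{1+\varepsilon^2\sin^2\theta}.
\]

\begin{proposition}\label{prop:endpoint}
We have
\begin{equation}\label{eq:endpoint}
\theta_1(0)=\pi-s_*,\qquad \mu=\frac{1+h(s_*)}{\sin s_*}.
\end{equation}
Moreover, $m(0)\le\mu$. Equality holds if and only if $f$ is a unimodular multiple of
\[
f_*=C-i\,\frac{\sin\psi_*}{\sin\alpha}\,\omega^-,
\]
where $C$ and $\omega^-$ are associated with $I_1$. This function satisfies $\max_{[0,\alpha]}|f_*|=1$.
\end{proposition}

\begin{proof}
At $\xi=0$ we have $J=K(\psi_*,\delta)$ by \eqref{eq:JK}. The derivative of $K(\cdot,\delta)$ at $\psi_*$ equals $-S/\sin\psi_*=-\rho_1/\sin^2\psi_*$. Therefore $F'(\psi_*)=0$ means that
\[
(1+J)\cot s_*=\frac{\rho_1}{n\sin^2\psi_*}.
\]
By \eqref{eq:k} this gives $k^-(0)=-\cot s_*$, that is, $\theta_1(0)=\pi-s_*$. Lemma~\ref{lem:interpolation}(a) and \eqref{eq:W} now show that
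\[
H(\pi-s_*)\le h(s_*)=J\sin^2s_*-\cos^2s_*=\mu\sin s_*-1 .
\]
This proves \eqref{eq:endpoint}. Applying \eqref{eq:two} with the angles $0$ and $\pi-s_*$, we get $m(0)\le\mu$.

By \eqref{eq:g},
\[
f_*=\cos n\psi_1-i\,\frac{g(0)}{g}\,\sin n\psi_1 ,
\]
and $g$ is increasing. Hence $|f_*|\le1$ on $[0,\alpha]$. Furthermore,
\[
f_*(0)=e^{-is_*},\qquad f_*^\circ(0)=(J+ik^-(0))\sin s_*=J\sin s_*-i\cos s_* .
\]
Thus $f_*^\circ(0)+if_*(0)=(1+J)\sin s_*=\mu$.

Conversely, let $m(0)=\mu$. Then $H(0)=1$ and $H(\pi-s_*)=h(s_*)$. By Lemma~\ref{lem:interpolation}(a) we may assume that $f=C+\lambda\omega^-$. In \eqref{eq:twoid}, the term belonging to the angle $\pi-s_*$ does not depend on $\lambda$. Equality in the triangle inequality therefore fixes the argument of $f(0)$. Since $|f(0)|=1$ and $\omega^-(0)\ne0$, there is only one possible value of $\lambda$.
\end{proof}

\section{Estimates at Inner Points}\label{sec:inner}

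In this section we assume that $n\ge2$ and $\delta>\beta$, and we prove that
\begin{equation}\label{eq:goal}
m(\xi)<\mu\qquad\text{for }0<\xi\le\alpha/2 .
\end{equation}
We begin with the range in which \eqref{eq:sinusoid} is available.

\begin{proposition}\label{prop:short}
If $\beta<\delta\le2\beta$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Suppose that $m=m(\xi)\ge\mu$. Let $y=n\xi$ and
\[
u=f\cos y+f^\circ\sin y,\qquad v=-f\sin y+f^\circ\cos y,
\]
with $f$ and $f^\circ$ evaluated at $\xi$. Then $v+iu=e^{iy}(f^\circ+if)$. After multiplying $f$ by a unimodular constant, we may assume that $v+iu=m$. Put $Z=\Re f+i\Re f^\circ$. Then
\[
e^{-iy}Z=\Re u+i\Re v=u+im,
\]
and \eqref{eq:sinusoid} gives
\begin{equation}\label{eq:disc}
|e^{-iy}Z-im|\le1 .
\end{equation}
As $m>2$, we have $|Z|>1$. Also $|\Re Z|<1$. Indeed, otherwise $\Re f$ would have an extremum at the inner point $\xi$, and $Z$ would be $\pm1$. So we can write
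\[
Z=\cos s+i\tilde J\sin s=\frac{\tilde J+1}2\,e^{is}-\frac{\tilde J-1}2\,e^{-is},\qquad \tilde J>1,\quad\sin s\neq0 .
\]
By \eqref{eq:disc} and the triangle inequality,
\[
\Big|\frac{\tilde J+1}2\,e^{i(s-y)}-im\Big|\le\frac{\tilde J+1}2 .
\]
Squaring gives $m\le(1+\tilde J)\sin(s-y)$. In particular $\sin(s-y)>0$. Changing $s$ by a multiple of $2\pi$, we may therefore write $s=n(\xi+\varphi)$ with $0<\varphi<\pi/n$, and
\begin{equation}\label{eq:mJ}
m\le(1+\tilde J)\sin n\varphi .
\end{equation}

We bound $\tilde J$ by Lemma~\ref{lem:interpolation}(b). If $\varphi\ge\delta$, then $\omega^-$ is admissible for $I=[-\varphi,\pi-\varphi]$, whose phase at $\xi$ is $\xi+\varphi$. This would give $\tilde J\le1$. Hence $\varphi<\delta$.

Now let $I$ run through the intervals $[0,b]$ with $b$ decreasing from $\pi$ to $\alpha$, and then through the intervals $[a,\alpha]$ with $a$ decreasing from $0$ to $-\delta$. The phase $\psi_I(\xi)$ moves continuously from $\xi$ to $\xi+\delta$, so it equals $\xi+\varphi$ for one of these intervals. By \eqref{eq:range}, in the first family $\psi_I(\alpha)\ge\alpha\ge\pi-\pi/n$, and $\omega^+$ is admissible. In the second family $\psi_I(0)\le\delta\le\pi/n$, and $\omega^-$ is admissible. In both cases the right endpoint $b$ of $I$ satisfies $\pi-b\le\delta$. Thus \eqref{eq:range} and \eqref{eq:JK} give
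\[
\tilde J\le K(\xi+\varphi,\pi-b+\xi)\le K(\xi+\varphi,\xi+\delta).
\]

Let $\varphi_0=\min(\varphi,\beta)$. The function
\[
x\mapsto\int_{x+\varphi_0}^{x+\delta}\frac{dv}{\sin v}
\]
is strictly convex on $[0,\alpha-\varphi_0]$ and takes equal values at the two endpoints. Since $n\ge2$, we have $\alpha\ge\pi-2\beta\ge2\beta$, and so $\xi\le\alpha/2\le\alpha-\beta\le\alpha-\varphi_0$. It follows that $K(\xi+\varphi_0,\xi+\delta)\le K(\varphi_0,\delta)$, with strict inequality if $\varphi_0<\beta$. Together with \eqref{eq:mJ} this gives
\[
m\le\big(1+K(\xi+\varphi_0,\xi+\delta)\big)\sin n\varphi_0\le F(\varphi_0)\le\mu .
\]
The second inequality is strict if $\varphi_0<\beta$, and the third is strict if $\varphi_0=\beta$. This contradicts $m\ge\mu$.
\end{proof}

Now let $\delta>2\beta$. In place of $[0,\pi]$ we use the interval $I_2=[0,b_2]$ whose parameter $\rho$ equals
\[
\rho_2=\frac{\cos2\beta+\cos\alpha}{\sin\alpha}\in(0,\sigma).
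\]
Then $\alpha<b_2<\pi$. By \eqref{eq:phase}, the phase $\psi_2$ of $I_2$ satisfies $\psi_2(\alpha)=\pi-\pi/n$. Hence $\omega^+$ is admissible for $I_2$, and we denote the corresponding angle $\theta^+$ by $\theta_2(\xi)$. With
\[
w=\frac{\tan\beta}{\sigma}\in(0,1)
\]
we can write
\begin{equation}\label{eq:rhos}
\rho_1=\sigma\cos^2\frac{\psi_*}2\Big(1-\frac{\tan^2(\psi_*/2)}{\sigma^2}\Big),\qquad
\rho_2=\sigma(1-w^2)\cos^2\beta .
\end{equation}
The points with $\psi_2(\xi)\ge\beta$ are covered by the inequality of Nagy and Totik.

\begin{proposition}\label{prop:middle}
If $\delta>2\beta$, $0<\xi\le\alpha/2$ and $\psi_2(\xi)\ge\beta$, then $m(\xi)<\mu$.
\end{proposition}

\begin{proof}
Let $J_0$ be the derivative of the phase of $[0,\alpha]$. It decreases on $(0,\alpha/2]$, and \eqref{eq:NT} says that $m(\xi)\le1+J_0(\xi)$. By \eqref{eq:mu} it suffices to show that
\begin{equation}\label{eq:J0}
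J_0(\xi)\le K(\beta,\delta).
\end{equation}
By \eqref{eq:range} and \eqref{eq:JK},
\[
J_0(\xi)=\cosh\Big(\frac12\int_\xi^{\xi+\delta}\frac{dv}{\sin v}\Big).
\]
Put $r=\tan\frac\xi2$, $u=\tan\frac\beta2$, $\tau=\tan\beta$ and $p=\sigma r$. Then \eqref{eq:J0} is equivalent to $\frac{\sigma+r}{r(1-\sigma r)}\le\frac{\sigma^2}{u^2}$, that is, to
\begin{equation}\label{eq:star}
p\,A(p)\ge u^2,\qquad A(p)=1-p-\frac{w^2u^2}{\tau^2}.
\end{equation}

By \eqref{eq:phase} we have $\sin^2(\psi_2/2)=r(r+\rho_2)/(1+r^2)$. So the hypothesis $\psi_2(\xi)\ge\beta$ reads $r^2+r\rho_2(1+u^2)\ge u^2$. In view of \eqref{eq:rhos}, this is
\[
p\,B(p)\ge u^2,\qquad B(p)=(1-w^2)(1-p_1)+\frac{w^2p}{\tau^2},
\]
where
\[
p_1=1-(1+u^2)\cos^2\beta=\Big(1-\frac{u^2}{\tau^2}\Big)\sin^2\beta=\frac{u^2(3-u^2)}{1+u^2}.
\]
We have
\[
A(p)-B(p)=(p_1-p)\Big(1-w^2+\frac{w^2}{\sin^2\beta}\Big).
\]
Hence \eqref{eq:star} holds if $p\le p_1$.

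If $p>p_1$, then by the monotonicity of $J_0$ it is enough to check \eqref{eq:star} at $p_1$. Since $w<1$,
\[
A(p_1)\ge1-p_1-\frac{u^2}{\tau^2}=\frac{p_1}{\tau^2}.
\]
It remains to see that $p_1\ge u\tau=2u^2/(1-u^2)$. This is equivalent to $(1-u^2)^2\ge4u^2$, that is, to $\tau\le1$, which holds for $n\ge2$.
\end{proof}

Near the endpoint we combine the estimates coming from $I_1$ and $I_2$. We need three lemmas. The first shows that the estimate from $I_2$ is also governed by the function $h$.

\begin{lemma}\label{lem:compare}
If $\delta>2\beta$, then $\rho_2^2\,V(0)<\varepsilon^2$.
\end{lemma}

\begin{proof}
We have $(n-\frac1n)\tan\frac\pi{2n}\ge\frac32$. For $n=2,3,4$ the left side equals $\frac32$, $\frac8{3\sqrt3}$ and $\frac{15}4(\sqrt2-1)$, and for $n\ge5$ it is at least $\frac{24}{25}\cdot\frac\pi2$. By \eqref{eq:root} we have $q(\psi_*)<1/\sigma$. Hence \eqref{eq:q} gives
\[
s_*\le\frac{3nw}{(n^2-1)\tan\beta}\le2w .
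\]
For $1\le j<n$ it follows that
\[
\frac{\sin j\psi_*}{j\sin\psi_*}\ge\frac{\sin j\psi_*}{j\psi_*}\ge1-\frac{s_*^2}6\ge1-\frac23w^2 .
\]
By \eqref{eq:V}, $\sqrt{V(\psi_*)/V(0)}\ge1-\frac23w^2$. Moreover, $\tan\frac{\psi_*}2\le\tan\frac\beta2\le\frac12\tan\beta$. So \eqref{eq:rhos} yields
\[
\frac{\varepsilon}{\rho_2\sqrt{V(0)}}\ge\frac{(1-\frac14w^2)(1-\frac23w^2)}{1-w^2}>1 .\qedhere
\]
\end{proof}

The second lemma controls the motion of the two angles.

\begin{lemma}\label{lem:speed}
On the part of an interval $I$ where $0<n\psi<\pi$, we have
\[
0<(\theta^-)'\le n\le(\theta^+)' .
\]
\end{lemma}

\begin{proof}
We have $\theta'=-k'/(1+k^2)$. This is positive because $nk=\sum_j\cot(\xi-\xi_j)$. Since $\psi'=J$ and $J'=-S^2\cot\psi$, differentiation of \eqref{eq:k} gives
\[
(k^\pm)'=-S^2\cot\psi\cot n\psi-\frac{nJ^2}{\sin^2n\psi}\mp\frac{2JS\cot\psi}{n\sin\psi}.
\]
With $q=q(\psi)\ge0$ we obtain
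\[
L^\pm:=n(k^\pm)'+n^2\big(1+(k^\pm)^2\big)=S^2(q\cot\psi+1-n^2)\mp\frac{2JSq}{\sin\psi}.
\]
We must show that $L^+\le0\le L^-$. As $J\ge S\ge0$,
\[
L^+\le S^2\Big(q\,\frac{\cos\psi-2}{\sin\psi}+1-n^2\Big),\qquad
L^-\ge S^2\Big(q\,\frac{2+\cos\psi}{\sin\psi}+1-n^2\Big).
\]
The first bracket is negative. The second is nonnegative by \eqref{eq:q} and the elementary inequality $\psi(2+\cos\psi)\ge3\sin\psi$.
\end{proof}

The third lemma is a form of the classical addition theorem for Jacobi's elliptic functions. We include the short proof.

\begin{lemma}\label{lem:addition}
For $0<\varphi<s\le\pi/2$ there exists $\theta\in(0,s-\varphi]$ such that
\[
\frac{h(\varphi)+h(\theta)}{\sin(\varphi+\theta)}=\frac{1+h(s)}{\sin s}.
\]
\end{lemma}

\begin{proof}
Since $h(s)\ge1$, by continuity there is $\theta\in(0,s-\varphi]$ with
\[
\cos s=\cos\varphi\cos\theta-h(s)\sin\varphi\sin\theta .
\]
Then
\[
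\sin^2\varphi\sin^2\theta-(\cos s-\cos\varphi\cos\theta)^2=-\varepsilon^2\sin^2\varphi\sin^2\theta\sin^2s .
\]
Both sides are symmetric functions of $\varphi,\theta,s$. Permuting the variables and taking square roots, we get
\begin{align*}
\cos\varphi-\cos s\cos\theta&=h(\varphi)\sin s\sin\theta,\\
\cos\theta-\cos s\cos\varphi&=h(\theta)\sin s\sin\varphi ,
\end{align*}
where the left sides are positive because $\varphi,\theta<s\le\pi/2$. We multiply these equations by $\sin\varphi$ and $\sin\theta$, respectively, and add them. This gives
\begin{align*}
(h(\varphi)+h(\theta))\sin s\sin\varphi\sin\theta
&=\sin(\varphi+\theta)\,(\cos(\varphi-\theta)-\cos s)\\
&=\sin(\varphi+\theta)\,(1+h(s))\sin\varphi\sin\theta .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:near}
If $\delta>2\beta$, $0<\xi\le\alpha/2$ and $\psi_2(\xi)<\beta$, then $m(\xi)<\mu$.
\end{proposition}

\begin{proof}
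Write $\theta_2=\theta_2(\xi)$. By \eqref{eq:k} we have $0<\theta_2<\pi/2$. Lemmas~\ref{lem:interpolation} and~\ref{lem:compare} give
\begin{equation}\label{eq:H2}
H(\theta_2)<h(\theta_2).
\end{equation}
The function $(1+h(\theta))/\sin\theta$ decreases on $(0,\pi/2]$ and equals $\mu$ at $s_*$. So if $\theta_2\ge s_*$, the claim follows from \eqref{eq:two} with the angles $0$ and $\theta_2$.

Let $\theta_2<s_*$. Since $\theta_2(0+)=0$, Lemma~\ref{lem:speed} gives $n\xi\le\theta_2$. The same lemma and \eqref{eq:endpoint} show that, for $0<x\le\xi$ and as long as $n\psi_1(x)<\pi$,
\[
\pi-s_*<\theta_1(x)\le\pi-s_*+nx\le\pi-s_*+\theta_2<\pi .
\]
By \eqref{eq:k}, $\theta_1(x)$ tends to $\pi$ when $n\psi_1(x)$ increases to $\pi$. Therefore $n\psi_1(\xi)<\pi$, and $\varphi=\pi-\theta_1(\xi)$ satisfies
\[
0<s_*-\theta_2\le\varphi<s_* .
\]
As $\psi_*<\psi_1(\xi)<\pi/n$, we have $V(\psi_1(\xi))\le V(\psi_*)$. Lemma~\ref{lem:interpolation} for $I_1$ now yields
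\begin{equation}\label{eq:H1}
H(-\varphi)\le h(\varphi).
\end{equation}

Let $\theta$ be given by Lemma~\ref{lem:addition} with $s=s_*$. Then $0<\theta\le\theta_2<s_*$. The function $\Delta=H^2-h^2$ has the form $\Delta(x)=c_0+c_1\cos2x+c_2\sin2x$. It satisfies $\Delta(0)\le0$, and $\Delta(\theta_2)<0$ by \eqref{eq:H2}. We claim that $\Delta(\theta)<0$ or $\Delta(s_*)<0$. Otherwise $\Delta$ is not constant, and the set $\{\Delta<0\}$, which is a single interval modulo $\pi$, lies in $(\theta,s_*)$. Outside the closure of this interval $\Delta$ is positive, which contradicts $\Delta(0)\le0$.

If $\Delta(s_*)<0$, then \eqref{eq:two} with the angles $0$ and $s_*$ gives $m(\xi)<\mu$. If $\Delta(\theta)<0$, then \eqref{eq:two} with the angles $-\varphi$ and $\theta$, together with \eqref{eq:H1}, gives
\[
m(\xi)<\frac{h(\varphi)+h(\theta)}{\sin(\varphi+\theta)}=\frac{1+h(s_*)}{\sin s_*}=\mu .\qedhere
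\]
\end{proof}

We now return to arbitrary $n\ge1$ and $0<\alpha<\pi$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:extremal}]
If $\delta\le\beta$, then $M_n(\Gamma_\alpha)\le n$ by \eqref{eq:small}, and $P(z)=z^n$ gives equality.

Let $\delta>\beta$. For $n\ge2$, Propositions \ref{prop:short}, \ref{prop:middle} and \ref{prop:near} prove \eqref{eq:goal}. Thus $|P'|<n\mu/2$ at all inner points of $\Gamma_\alpha$ whenever $\|P\|_{\Gamma_\alpha}\le1$. For $n=1$ the derivative is constant. In both cases Proposition~\ref{prop:endpoint} and \eqref{eq:mu} show that $M_n(\Gamma_\alpha)=n\mu/2>n$, and that the derivative of every extremal polynomial attains this modulus at an endpoint.

If this endpoint is $e^{i\alpha}$, then $f$ is a unimodular multiple of $f_*$. By \eqref{eq:phase} we have $\cos\psi_1(\xi)=x(t)$. So, up to a unimodular factor, $f_*$ corresponds to $P_*$ under \eqref{eq:subst}. The endpoint $e^{-i\alpha}$ leads to $\overline{P_*(\overline z)}$.
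\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymptotics}]
Fix $\alpha$. By \eqref{eq:root} and \eqref{eq:q} we have $\psi_*=O(n^{-2})$. For $0<\psi\le\psi_*$,
\[
(\log F)'(\psi)=\frac1\sigma-\frac{n^2\psi}3+O(n^{-2}).
\]
Hence $\psi_*=3/(\sigma n^2)+O(n^{-4})$. Since $F(0+)=n\sigma$, integration gives
\[
\mu=n\sigma\Big(1+\frac{3}{2\sigma^2n^2}+O(n^{-4})\Big),
\]
which is the first claim. If $n\delta\to D$, then by \eqref{eq:F} the function $\frac12F(s/n)$ converges to $(D+s)^2\sin s/(4Ds)$, uniformly for $0<s<\pi$. This is the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:system}]
The polynomials $P(z^N)$ show that $M_{nN}(E)\ge NM_n(\Gamma_\alpha)$. Conversely, let $R\in\cP_{nN}$ and $z_0\in E$. Let $\Phi$ be the Laurent polynomial that equals $N^{-2}|1+z+\dots+z^{N-1}|^2$ on the unit circle. The sum
\[
\sum_{\zeta^N=1}R(\zeta z)\,\Phi(\zeta z/z_0)
\]
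contains only powers $z^j$ with $-N<j<nN+N$ and $N\mid j$. Hence it equals $P(z^N)$ for some $P\in\cP_n$. On the unit circle $\Phi\ge0$ and $\sum_\zeta\Phi(\zeta z)=1$, so $\|P\|_{\Gamma_\alpha}\le\|R\|_E$. Moreover, $\Phi(1)=1$, $\Phi'(1)=0$, and $\Phi$ has double zeros at the other $N$-th roots of unity. Therefore
\[
|R'(z_0)|=N|P'(z_0^N)|\le NM_n(\Gamma_\alpha)\|R\|_E .\qedhere
\]
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] Equation \eqref{eq:root} gives $\psi_*=\alpha$ for $n=1$ and $\psi_*=\alpha/3$ for $n=2$. Thus
\[
M_1(\Gamma_\alpha)=\frac1{\sin\alpha}\quad\Big(\alpha\le\frac\pi2\Big),\qquad
M_2(\Gamma_\alpha)=\frac{4\cos^3(\alpha/3)}{\sin\alpha}\quad\Big(\alpha\le\frac{3\pi}4\Big).
\]
\item[(ii)] By \eqref{eq:main}, $\alpha M_n(\Gamma_\alpha)\to n^2$ as $\alpha\to0$. After rescaling, this is Markov's constant for $[-1,1]$.
\item[(iii)] Our results do not give the exact constants for higher derivatives or for general systems of arcs. For the set in Corollary~\ref{cor:system}, they do not cover degrees that are not multiples of $N$.
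\end{itemize}
\end{remark}

\end{document}
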